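\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\ess}{\sigma_{\mathrm{ess}}}

\begin{document}

\title[Spectral Bounds for Diffusion Operators]
{A Short Proof of the Two-Sided Spectral Bounds for Diffusion Operators
on the Half-Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let
$$
H_D=-\frac12\frac d{dx}a\frac d{dx}-b\frac d{dx}
$$
act on $(0,\infty)$, with a Dirichlet condition at the origin. A theorem of
Pinsky locates both $\inf\sigma(H_D)$ and $\inf\ess(H_D)$ to within a factor
of 4. We give a short, self-contained proof by counting dimensions. The two
lower bounds are cases of a single estimate, obtained by completing a square
for functions that vanish at finitely many equally spaced points. The two
upper bounds come from tent functions. The proof uses no Hardy inequality,
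no compact embedding, no form of Persson's theorem, and no criticality or
oscillation theory.
\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

In this paper, we give an elementary proof of the main result of Pinsky
\cite[Theorem 1]{P}, which estimates where the spectrum and the essential
spectrum of a half-line diffusion operator begin, and which decides when the
resolvent is compact. The usual procedure is to treat the spectrum first and
then to reach the essential spectrum through a localization theorem. We
treat the two together, by estimating the rank of a spectral projection.

Write $R^+=(0,\infty)$. Fix coefficients $0<a\in C^1([0,\infty))$ and
$b\in C([0,\infty))$, and put $B(x)=\int_0^x\frac ba(y)dy$. By
$$
H_D=-\frac12\frac d{dx}a\frac d{dx}-b\frac d{dx}
$$
we mean the Friedrichs realization in $L^2(R^+,e^{2B}dx)$, that is, the
non-negative self-adjoint operator associated with the closure of the form
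$$
Q_D(f)=\frac12\int_0^\infty a(f')^2e^{2B}dx,\qquad f\in C^1_0(R^+).
$$
The subscript 0 indicates compact support. When $b\in C^1(R^+)$, we also
consider the Schr\"odinger-type operator
$$
H_S=-\frac12\frac d{dx}a\frac d{dx}+\frac12\Big(\frac{b^2}a+b'\Big)
$$
in $L^2(R^+)$, associated with the closure of
$$
Q_S(g)=\frac12\int_0^\infty\Big(a(g')^2+\Big(\frac{b^2}a+b'\Big)g^2\Big)dx,
\qquad g\in C^1_0(R^+).
$$
We will see that $Q_S$ is unitarily equivalent to $Q_D$, so it is always
non-negative and closable. Since the coefficients are real, we work with
real-valued functions.

Two cases arise, and the following notation covers both. Let
\begin{equation}\label{h}
h(x)=\begin{cases}
1,&\text{if }\int_0^\infty a^{-1}e^{-2B}dy=\infty;\\[3pt]
\int_x^\infty a^{-1}e^{-2B}dy,&\text{if }\int_0^\infty a^{-1}e^{-2B}dy<\infty,
\end{cases}
\end{equation}
and let
\begin{equation}\label{s}
s(x)=\int_0^xh^{-2}a^{-1}e^{-2B}dy.
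\end{equation}
In the second case, $s(x)=\frac1{h(x)}-\frac1{h(0)}$. Thus $s(\infty)=\infty$
in both cases. We use the conventions $\frac10=\infty$, $\frac1\infty=0$ and
$\inf\emptyset=\infty$.

\begin{theorem}[Pinsky]\label{Th}
With $a$, $b$, $h$ and $s$ as above, set
$$
\Omega^+=\sup_{x>0}\ s(x)\int_x^\infty h^2e^{2B}dy,\qquad
\hat\Omega^+=\limsup_{x\to\infty}\ s(x)\int_x^\infty h^2e^{2B}dy.
$$
Then
\begin{equation}\label{spec}
\frac1{8\Omega^+}\le\inf\sigma(H_D)\le\frac1{2\Omega^+}
\end{equation}
and
\begin{equation}\label{essspec}
\frac1{8\hat\Omega^+}\le\inf\ess(H_D)\le\frac1{2\hat\Omega^+}.
\end{equation}
The resolvent of $H_D$ is compact exactly when $\hat\Omega^+=0$.
If $b\in C^1(R^+)$, then $H_S$ is unitarily equivalent to $H_D$, and so all
of these statements hold for $H_S$ as well.
\end{theorem}

\noindent\textbf{Remark 1.}
The numbers $\Omega^+$ and $\hat\Omega^+$, which may be infinite, are the
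$\Omega^+(b,a)$ and $\hat\Omega^+(b,a)$ of \cite{P}. For $H_S$, it is also
assumed there that $\frac{b^2}a+b'$ is bounded from below and that
$\int^\infty a\,dx=\infty$. These assumptions serve to make $H_S$
essentially self-adjoint, and we will not need them.

\medskip
\noindent\textbf{Remark 2.}
We describe the earlier proofs. In \cite{P}, criticality theory reduces
\eqref{spec} to the existence of a positive solution of a differential
equation, which is then constructed by iteration. Persson's theorem
\cite{Pe} is used to pass to \eqref{essspec}. In the variable $t=s(x)$ the
problem becomes that of a string, for which such bounds go back to Kac and
Krein \cite{KK}. The inequality behind \eqref{spec} is also a case of the
weighted Hardy inequality; see Muckenhoupt \cite{M}, and Gogatishvili and
Pick \cite{GP} for a recent elementary treatment. Chen \cite{C} gives more
general criteria for discrete spectrum, using duality and $h$-transforms.
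Remling and Scarbrough \cite[Theorem 4.1]{RS} obtain the analog of
\eqref{essspec} for canonical systems from oscillation theory.

The shortest earlier route that we know starts from the argument of Kac and
Krein, as presented by Frank, Laptev and Weidl \cite[section 5]{FLW}; see
also Birman \cite{B}. There the lower bound in \eqref{spec} comes from an
integration by parts, the Schwarz inequality and the classical Hardy
inequality. To obtain \eqref{essspec}, one applies \eqref{spec} on each
$(l,\infty)$, identifies the limit of the resulting constants as
$l\to\infty$, and discards $(0,l)$ by means of Persson's theorem or a
compact perturbation argument.

In the proof below, the first of these stages is the one-line pointwise
inequality \eqref{square}, and the second stage is not needed. The lower
bounds in \eqref{spec} and \eqref{essspec} are the cases $R=0$ and $R$ large
of Proposition \ref{count}(i). That estimate also bounds explicitly the
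number of eigenvalues below any $\lambda<\frac1{8\hat\Omega^+}$.

\medskip
\noindent\textbf{Remark 3.}
The individual devices that we use are classical; the simplification lies in
the way they are combined. The function $h$ is taken from
\cite[Remark 2]{P}. The variational description of the rank of a spectral
projection is Glazman's lemma \cite{G}, whose short proof we include, and
the test functions are the customary ones in this subject. The multiplier
in \eqref{square} is, up to a constant, the solution of a Riccati
inequality by which one commonly proves Hille's non-oscillation criterion
\cite{H}; see Wintner \cite{W} for the Riccati method. Cutting an interval
into pieces, at the cost of one dimension per piece, is familiar from
bracketing and from the work of Edmunds, Evans and Harris \cite{EEH} on
approximation numbers. The point here is that the multiplier which controls
the unbounded piece controls the short pieces too.

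\medskip
Section 2 contains two examples concerning the constants; it is not used in
the sequel. In section 3 we reduce Theorem \ref{Th} to a proposition about
functions of one variable, and in section 4 we prove that proposition.

\section{Examples}

\noindent\textit{The Lower Bound.}
This example is from \cite[Remark 1]{P}. If $a=1$ and $b=-\gamma<0$, then
$\Omega^+=\hat\Omega^+=\frac1{4\gamma^2}$, while
$H_S=-\frac12\frac{d^2}{dx^2}+\frac{\gamma^2}2$ has spectrum
$[\frac{\gamma^2}2,\infty)$. So both lower bounds are attained.

\medskip
\noindent\textit{The Upper Bound.}
The same remark in \cite{P} leaves open whether the constant $\frac12$ in
\eqref{spec} can be reduced. A smoothed version of the string with a single
point mass shows that it cannot. Let $\phi$ be a smooth probability density
supported in $[0,1]$. For $k\ge1$, put
$$
\rho(x)=e^{-x}+k^2\phi(k(x-1)),\qquad a=\frac1\rho,\qquad
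b=\frac{\rho'}{2\rho^2}.
$$
Then $e^{2B}=\rho$, $h=1$ and $s(x)=x$. Taking $x=1$ gives $\Omega^+\ge k$.
For $f\in C_0^1(R^+)$ we have $f^2(x)\le x\int_0^\infty(f')^2dy=2xQ_D(f)$,
and $\int_0^\infty x\rho\,dx\le k+2$. Hence
$\inf\sigma(H_D)\ge\frac1{2(k+2)}$, and
$\Omega^+\inf\sigma(H_D)\ge\frac k{2(k+2)}$, which tends to $\frac12$ as
$k\to\infty$.

\section{Proof of Theorem \ref{Th}}

Let $\mathcal T$ be the space of Lipschitz functions on $[0,\infty)$ that
vanish at 0 and outside a bounded set. An element of $\mathcal T$ lies in
$H^1_0(0,d)$ for some $d<\infty$, and on $(0,d)$ the form norm of $Q_D$ is
equivalent to the $H^1$ norm. So $\mathcal T$ is contained in the form
domain, and it is dense there because it contains $C_0^1(R^+)$.

For $\lambda>0$, let $P$ be the spectral projection of $H_D$ for
$[0,\lambda)$, and let $N(\lambda)\le\infty$ be its rank. Put
$q(f)=Q_D(f)-\lambda\int_0^\infty f^2e^{2B}dx$. Glazman's lemma states that
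\begin{equation}\label{glazman}
N(\lambda)=\sup\{\dim L:\ L\subset\mathcal T\text{ is a subspace on which }
q\text{ is negative definite}\}.
\end{equation}
Indeed, by the spectral theorem, $q(f)\ge0$ if $Pf=0$, so $P$ is injective
on every such $L$. Conversely, $q$ is negative definite on the range of
$P$. Thus the matrix of $q$ on finitely many independent vectors from that
range is negative definite, and it remains so when the vectors are replaced
by elements of $\mathcal T$ close to them in the form norm.

We now change variables. Since $h$ is positive and $C^1$, and $s$ is a $C^1$
diffeomorphism of $[0,\infty)$, the formula
$$
f=hv,\qquad v=u\circ s,
$$
defines a linear bijection $u\mapsto f$ of $\mathcal T$. By \eqref{h}, the
function $ae^{2B}h'$ is a constant $\kappa$, equal to 0 or $-1$. By
\eqref{s}, $ae^{2B}h^2=1/s'$. Therefore
$$
ae^{2B}(f')^2=ae^{2B}h^2(v')^2+\kappa(hv^2)'=(u'\circ s)^2s'+\kappa(hv^2)'
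$$
almost everywhere, and the last term has integral zero. Define a positive,
continuous function $\rho$ on $[0,\infty)$ by $(\rho\circ s)s'=h^2e^{2B}$.
Substituting $t=s(x)$ gives $2q(f)=J_\lambda(u)$, where
$$
J_\lambda(u)=\int_0^\infty(u')^2dt-2\lambda\int_0^\infty u^2\rho\,dt.
$$
So by \eqref{glazman}, \emph{$N(\lambda)$ is the supremum of the dimensions
of the subspaces of $\mathcal T$ on which $J_\lambda$ is negative definite.}
With $M(t)=\int_t^\infty\rho\,dy\in(0,\infty]$, the same substitution gives
$$
\Omega^+=\sup_{t>0}\,tM(t),\qquad \hat\Omega^+=\limsup_{t\to\infty}\,tM(t).
$$
The theorem now rests on the following proposition, proved in section 4.

\begin{proposition}\label{count}
Let $\lambda>0$.

\noindent i. If $R\ge0$ and $tM(t)\le\frac1{8\lambda}$ for all $t>R$, then
$$
N(\lambda)\le\lceil8\lambda M(0)R\rceil<\infty.
$$

\noindent ii. If $\Omega^+>\frac1{2\lambda}$, then $N(\lambda)\ge1$. If
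$\hat\Omega^+>\frac1{2\lambda}$, then $N(\lambda)=\infty$.
\end{proposition}

Part (i) with $R=0$ gives $N(\lambda)=0$ for $0<\lambda<\frac1{8\Omega^+}$,
and part (ii) gives $N(\lambda)\ge1$ for $\lambda>\frac1{2\Omega^+}$. Since
$H_D\ge0$, this proves \eqref{spec}. Part (i) with $R$ large gives
$N(\lambda)<\infty$ for $0<\lambda<\frac1{8\hat\Omega^+}$, and part (ii)
gives $N(\lambda)=\infty$ for $\lambda>\frac1{2\hat\Omega^+}$. This proves
\eqref{essspec}. Compactness of the resolvent is equivalent to
$\ess(H_D)=\emptyset$, and hence, by \eqref{essspec}, to $\hat\Omega^+=0$.

Finally, suppose that $b\in C^1(R^+)$. The map $g\mapsto f=e^{-B}g$ is
unitary from $L^2(R^+)$ onto $L^2(R^+,e^{2B}dx)$, and it carries
$C_0^1(R^+)$ onto itself. Integrating the identity
$$
ae^{2B}(f')^2=a(g')^2+\Big(\frac{b^2}a+b'\Big)g^2-(bg^2)'
$$
shows that $Q_D(f)=Q_S(g)$ for $g\in C_0^1(R^+)$. So the closures of the two
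forms, and with them the two operators, are unitarily equivalent.
\hfill$\square$

\medskip
\noindent\textbf{Remark 4.}
The whole-line results \cite[Theorems 2 and 3]{P} are deduced in \cite{P}
from Theorem \ref{Th} by means of Persson's theorem and criticality theory.
Here too \eqref{glazman} suffices, with $\mathcal T$ replaced by the
compactly supported Lipschitz functions on the line. The condition $f(0)=0$
has codimension one and decouples the two half-lines. So
$N_++N_-\le N\le N_++N_-+1$, where $N_\pm$ are the ranks for the half-lines,
and $\inf\ess$ is the smaller of its two half-line values. Also, every test
function is supported in some $(-l,\infty)$, so $\inf\sigma$ is the limit as
$l\to\infty$ of its values for these intervals.

\section{Proof of Proposition \ref{count}}

\noindent\textit{Proof of Part (i).}
Put $K=\frac1{8\lambda}$. The hypothesis and the continuity of $\rho$ on
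$[0,\infty)$ give $M(0)<\infty$. Let $\delta=K/M(0)$ and
$n=\lceil R/\delta\rceil=\lceil8\lambda M(0)R\rceil$. The $n$ points
$\delta,2\delta,\dots,n\delta$ cut $R^+$ into $n+1$ open intervals. Let
$(c,d)$ be any one of them, and write $r=t-c$. Then
$$
rM(t)\le K\quad\text{for }t\in(c,d).
$$
Indeed, on a bounded interval $rM(t)\le\delta M(0)=K$, and on the unbounded
one $t>R$, so that $rM(t)\le tM(t)\le K$.

Let $u\in\mathcal T$ vanish at the $n$ points. Since $M'=-\rho$ and
$0<M+\frac Kr\le\frac{2K}r$, we have almost everywhere on $(c,d)$,
\begin{equation}\label{square}
\begin{aligned}
\rho u^2+\Big(\Big(M+\frac Kr\Big)u^2\Big)'
&=2\Big(M+\frac Kr\Big)uu'-\frac{Ku^2}{r^2}\\
&\le\frac{4K|uu'|}r-\frac{Ku^2}{r^2}\le4K(u')^2,
\end{aligned}
\end{equation}
the last step being $(2|u'|-|u|/r)^2\ge0$. The function $(M+\frac Kr)u^2$
tends to 0 at $c$, because $u=O(r)$ there. It vanishes at $d$ if $d<\infty$,
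and for large $t$ if $d=\infty$. Integrating \eqref{square} and adding over
the intervals therefore gives
$\int_0^\infty u^2\rho\,dt\le4K\int_0^\infty(u')^2dt$, that is,
$J_\lambda(u)\ge0$. Every subspace of $\mathcal T$ of dimension greater than
$n$ contains a nonzero function vanishing at the $n$ points. Hence
$N(\lambda)\le n$.

\medskip
\noindent\textit{Proof of Part (ii).}
Suppose that $0\le c<t$ and
\begin{equation}\label{tent}
(t-c)M(t)>\frac1{2\lambda}.
\end{equation}
For $d>t$, let $u_d\in\mathcal T$ be the tent function which vanishes
outside $(c,d)$, equals 1 at $t$, and is linear on $[c,t]$ and on $[t,d]$.
As $d\to\infty$, $u_d$ increases to 1 on $[t,\infty)$, and so
$$
J_\lambda(u_d)\le\frac1{t-c}+\frac1{d-t}-2\lambda\int_t^\infty u_d^2\rho\,dy
\ \longrightarrow\ \frac1{t-c}-2\lambda M(t)\in[-\infty,0).
$$
Thus $J_\lambda(u_d)<0$ for large $d$.

If $\Omega^+>\frac1{2\lambda}$, then \eqref{tent} holds with $c=0$ and some
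$t$, so $N(\lambda)\ge1$. If $\hat\Omega^+>\frac1{2\lambda}$, then for every
$c$ it holds with some $t$, because $\frac{t-c}t\to1$ as $t\to\infty$.
Starting each tent beyond the end of the preceding one, we obtain infinitely
many tents with disjoint supports and with $J_\lambda<0$. The form
$J_\lambda$ is negative definite on their span, so $N(\lambda)=\infty$.
\hfill$\square$

\end{document}
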